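\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{tikz}
\usetikzlibrary{decorations.markings}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\uu}{\mathsf u}
\newcommand{\ww}{\mathsf w}
\newcommand{\vv}{\mathsf v}
\newcommand{\wt}{\operatorname{wt}}

\tikzset{mid/.style={postaction={decorate,decoration={markings,
  mark=at position .6 with {\arrow{latex}}}}}}

\begin{document}

\title[Frobenius property by loop switching]
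{Quantized six-vertex model at roots of unity:\\
the Frobenius property by loop switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short combinatorial proof of the quantum Frobenius property
\[
\mathbb T(y)\mathbb T(\ve y)\cdots\mathbb T(\ve^{N-1}y)
=\mathscr P_N(y^N)\mathbb I
\]
of the quantized six-vertex model, due to Inoue, Kuniba, Terashima and
Yagi, for all admissible diagrams and all mixed boundary conditions.
The transfer matrix is a sum over path configurations in a planar
network. Two configurations differ by disjoint loops, and switching one
loop changes the product of their weights by an explicit power of $q^2$.
This rule yields both the commutativity of the transfer matrices and the
cancellation of all mixed terms. No tetrahedron equation or $R$-matrix
is needed. The argument also covers local gauge changes and gives a
product formula at even roots of unity.
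\end{abstract}

\maketitle

\section{Introduction and main result}\label{s:intro}

\subsection{Background}
In the quantized six-vertex (Q6V) model, each vertex carries its own
$q$-Weyl algebra, and the Boltzmann weights of \cite{KMY23} take values
in it. Inoue, Kuniba, Terashima and Yagi \cite{IKTY25} put the model on
wiring diagrams on a torus. They showed that its transfer matrices
commute for a class of diagrams which they called admissible.

\subsection{Quantum Frobenius property}
Let $N$ be odd and let $q=\ve$ be a primitive $N$th root of unity.
Write $\mathbb T(y)$ for the transfer matrix of an admissible diagram
with periodic conditions from south to north and fixed states on the
west and east sides. The main theorem of \cite{IKTY26} states that
\begin{equation}\label{main0}
\mathbb T(y)\mathbb T(\ve y)\cdots\mathbb T(\ve^{N-1}y)
=\mathscr P_N(y^N)\mathbb I,
\end{equation}
where $\mathscr P_N(y^N)$ is the sum of the $N$th powers of the
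monomials of $\mathbb T(y)$. The precise statement is
Theorem~\ref{th:main}. As explained in \cite[Sec.~3.5]{IKTY26}, it leads
to free-parafermion spectra of the kind found by Baxter \cite{B89} and
studied by Fendley \cite{F14}. A relation of the same form was obtained
in \cite{MEWC25} for Hamiltonians whose frustration graph is an oriented
indifference graph. For odd $N$, Kuniba and Oikawa \cite{KO26} realized
these as specializations of the Q6V model.

To our knowledge, the proof in \cite{IKTY26} is the only one available
for general admissible diagrams. It starts from four tetrahedron
equations and two inversion relations for an auxiliary oscillator-valued
operator. From these and the invertibility of a quantum $R$-matrix, it
derives a functional relation for refined transfer matrices and
commutation relations for fixed-boundary amplitudes. Two inductions, one
over boundary edges and one over tangle pieces, then give \eqref{main0}.

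\subsection{Present work}
We prove \eqref{main0} by expanding the product and cancelling terms
directly. A term is an $N$-tuple of path configurations in a planar
network. Fix how many of the $N$ configurations use each edge. Unless
they all coincide, some edge is used $k$ times with $0<k<N$, and we take
an outermost such edge. Switching a loop through this edge moves its
occupation from one factor to the next, and always multiplies the term
by the same primitive $N$th root of unity. The terms therefore add up to
a multiple of a Gaussian binomial coefficient, which vanishes.

The only outside facts we use are the Jordan curve theorem for polygons
and the fact that the exterior angles of a simple polygon sum to
$\pm2\pi$. In particular, the commutativity of the transfer matrices is
proved here as well.

Several ideas come from earlier work. A dimer form of the Q6V model is
given in \cite[Sec.~6]{IKTY25}, and our network is a path version of it.
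Skew forms defined locally at the nodes of a network appear in
\cite{GSV,GK13}. The closest precedent for Proposition~\ref{pr:sw} is the
exchange theorem of Danilov and Karzanov for pairs of flows representing
quantum minors \cite[Sec.~4]{DK16}. The involution in
Corollary~\ref{co:com} is the one used by Goncharov and Kenyon for dimer
Hamiltonians \cite{GK13}; see also \cite{MEWC25}. Superpositions of $N$
dimer covers are related to $U_q(\mathfrak{sl}_N)$ webs in
\cite{DKOPT25}. From that viewpoint, our cancellation is an elementary
form of the vanishing of the quantum dimensions of exterior powers at a
root of unity. The closing generating-function identity also occurs in
\cite[Lem.~3.3]{IKTY26}. What we add is the switching rule for the Q6V
model and its use at an outermost edge, which removes all mixed terms in
one step.

\subsection{Layout of the paper}
Section~\ref{s:gq} sets up the network and proves the switching rule for
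arbitrary $q$. Section~\ref{s:rt} states and proves the main theorem.
Section~\ref{s:gauge} treats local gauge changes, and Section~\ref{s:ol}
gives a summary.

\section{Quantized six-vertex model at arbitrary $q$}\label{s:gq}

After recalling the definitions from \cite{IKTY26}, we rewrite the
transfer matrix as a sum over flows and compute the effect of switching
a loop. Throughout, $q=e^\hbar$ is any nonzero complex number and
$\omega=q^2$.

\subsection{The model}
Let $G$ be a diagram of oriented closed wires on a torus, with two wires
crossing at each of its $K$ vertices. Attach to a vertex $v$ four
parameters $r_v,s_v,f_v,g_v\in\C$ and variables $\uu_v,\ww_v$ with
$[\uu_v,\ww_v]=\hbar$. Variables at different vertices commute. The
algebra $\mathcal W_K(q)$ is spanned by the symbols $e^{\vv}$, where
$\vv$ is an integer combination of these variables, with the product
\begin{equation}\label{bch}
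e^{\vv}e^{\vv'}=e^{[\vv,\vv']/2}\,e^{\vv+\vv'}.
\end{equation}
The four edges at a vertex carry values $i,j,a,b\in\{0,1\}$, placed as on
the left of Figure~\ref{fig:lad}. With the index $v$ omitted, the
nonzero weights are
\begin{equation}\label{L}
\begin{gathered}
\LL^{00}_{00}=r,\qquad \LL^{11}_{11}=s,\qquad
\LL^{10}_{10}=fe^{\uu},\qquad \LL^{01}_{01}=ge^{\uu},\\
\LL^{10}_{01}=e^{-\ww},\qquad
\LL^{01}_{10}=rs\,e^{\ww}+fg\,e^{2\uu+\ww}.
\end{gathered}
\end{equation}

Cut the torus open into a rectangle whose sides avoid the vertices. Fix
arbitrary values $\mathbf i$ and $\mathbf a$ on the west and east ends of
the wires. For $\mathbf b\in\{0,1\}^n$, put $\mathbf b$ on both the $n$
north ends and the $n$ south ends. Let
$T^{\mathbf a,\mathbf b}_{\mathbf i,\mathbf b}$ be the product of the
vertex weights, summed over the values on the inner edges. The transfer
matrix is
\begin{equation}\label{T}
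T(y)=\sum_{\mathbf b\in\{0,1\}^n}
T^{\mathbf a,\mathbf b}_{\mathbf i,\mathbf b}\,y^{\|\mathbf b\|},
\qquad \|\mathbf b\|=\sum_{k=1}^n s_y(k)\,b_k,
\end{equation}
where $s_y(k)=1$ if the wire leaves the rectangle at the $k$th north
end, and $s_y(k)=-1$ if it enters there.

\subsection{Admissible diagrams}
Admissibility \cite[Def.~2.3]{IKTY26} is defined by sweeping an arrow,
which runs from the NW corner to the SE corner, across the rectangle. It
starts on the north and east sides and finishes on the west and south
sides. Each move takes it over a vertex, or creates or removes two
intersections with a wire.

As in \cite[Sec.~2.10]{IKTY26}, draw the successive positions of the
arrow as horizontal lines, one below another. The rectangle becomes a
\emph{box}. Its top carries the north ends followed by the east ends, and
its bottom carries the west ends followed by the south ends. The moves
become the following pieces, with the other strands passing up or down
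beside them:
\begin{itemize}
\item[(A)] a crossing, cap or cup whose strands are directed to the right;
\item[(B)] a crossing, cap or cup whose strands are directed to the left;
\item[(C)] a crossing whose strands are both directed up or both directed
down.
\end{itemize}
The diagram is \emph{admissible} if there is a sweep in which types A and
B do not both occur. We assume this from now on.

Draw the pieces with straight segments, vertical at the top and bottom of
the box. If type B is absent, the drawing has the following property.
\begin{itemize}
\item[$(*)$] Wherever segments meet, they all point upward, or all point
downward, or all point to the right.
\end{itemize}
Here ``upward'' means that the vertical component is positive, and
similarly for the other directions. If type B occurs, then $(*)$ holds
with ``left'' in place of ``right''. This is all we need from
admissibility.

\subsection{A planar network}
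Replace each vertex by a small copy of the \emph{ladder} in
Figure~\ref{fig:lad}, rotated to point the same way as the crossing, so
that $(*)$ still holds. Join the $k$th north end to the $k$th south end
by disjoint polygonal \emph{closing arcs} that pass around the right side
of the box and are oriented as the wires. We obtain a directed plane graph
$\NN$ with straight edges.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,scale=0.75,font=\small]
\draw[->] (-6.5,0.3) node[below left]{$i$} -- (-4.1,2.7) node[above right]{$a$};
\draw[->] (-4.1,0.3) node[below right]{$j$} -- (-6.5,2.7) node[above left]{$b$};
\node at (-2.4,1.5) {$\longmapsto$};
\draw[mid] (-0.8,-0.8) node[below left]{$i$} -- (0,0);
\draw[mid] (2,0) node[below right]{$j$} -- (1,1);
\draw[mid] (0,0) -- node[left]{$s$} (0,3);
\draw[mid] (0,0) -- node[below right=-2pt]{$f$} (1,1);
\draw[mid] (1,1) -- node[right]{$r$} (1,2);
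\draw[mid] (1,2) -- node[above right=-2pt]{$g$} (0,3);
\draw[mid] (1,2) -- (2,3) node[above right]{$a$};
\draw[mid] (0,3) -- (-0.8,3.8) node[above left]{$b$};
\foreach \p in {(0,0),(1,1),(1,2),(0,3)} \fill \p circle (2.2pt);
\end{tikzpicture}
\caption{A vertex and its ladder. The letters on the right name the eight
edges, and the dots are the four forks.}
\label{fig:lad}
\end{figure}

We call the trivalent nodes of $\NN$ \emph{forks}. At a fork $p$, the two
edges that both enter or both leave are its \emph{branches}, and the
third edge is its \emph{stem}. Let $p^-$ and $p^+$ be the left and right
branches, as seen facing in the direction of the stem. From bottom to
top, the forks in Figure~\ref{fig:lad} have
\begin{equation}\label{br}
(p^-,p^+)=(s,f),\quad(f,j),\quad(g,a),\quad(s,g).
\end{equation}

A \emph{flow} is an integer function $x$ on the edges that is conserved
at every node except the west and east ends. In a ladder this means
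\begin{equation}\label{cons}
x_i=x_s+x_f,\qquad x_j=x_r-x_f,\qquad x_a=x_r-x_g,\qquad x_b=x_s+x_g.
\end{equation}
Define $\|x\|$ by \eqref{T} from the values of $x$ on the closing arcs,
and put
\begin{equation}\label{v}
\vv(x)=\sum_v(\alpha_v\uu_v+\beta_v\ww_v),\qquad
\alpha=x_f+x_g,\quad \beta=x_f+x_g+x_s-x_r,
\end{equation}
where $\alpha_v,\beta_v$ are evaluated in the ladder of $v$. Both $\|x\|$
and $\vv(x)$ are linear in $x$.

A \emph{state} is a $\{0,1\}$-valued flow $\sigma$ with the values
$\mathbf i,\mathbf a$ on the west and east ends. Its weight is
\begin{equation}\label{wt}
\wt(\sigma)=\Gamma(\sigma)e^{\vv(\sigma)},\qquad
\Gamma(\sigma)=\prod_v\bigl(r^{1-\sigma_r}s^{\sigma_s}
f^{\sigma_f}g^{\sigma_g}\bigr)_v .
\end{equation}
By \eqref{cons}, a ladder has seven $\{0,1\}$-valued flows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
\sigma_s\sigma_f\sigma_r\sigma_g&0000&1010&0110&0011&0010&1000&0111\\
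\hline
\text{legs }{}^{ab}_{ij}&{}^{00}_{00}&{}^{11}_{11}&{}^{10}_{10}&
{}^{01}_{01}&{}^{10}_{01}&{}^{01}_{10}&{}^{01}_{10}\\
\text{weight}&r&s&fe^{\uu}&ge^{\uu}&e^{-\ww}&rs\,e^{\ww}&fg\,e^{2\uu+\ww}
\end{array}
\]
These are exactly the seven monomials in \eqref{L}. Hence
\begin{equation}\label{sum}
T(y)=\sum_{\sigma}\wt(\sigma)\,y^{\|\sigma\|}.
\end{equation}

\begin{lem}\label{le:br}
Any two flows satisfy $[\vv(x),\vv(x')]=\hbar\langle x,x'\rangle$, where
\[
\langle x,x'\rangle=\sum_{\text{forks }p}
\bigl(x(p^+)\,x'(p^-)-x(p^-)\,x'(p^+)\bigr).
\]
\end{lem}

\begin{proof}
A ladder contributes the skew form $\alpha\wedge\beta$ to the commutator
divided by $\hbar$. By \eqref{br} and \eqref{cons}, its four forks
contribute
\[
x_f\wedge x_s+(x_r-x_f)\wedge x_f+(x_r-x_g)\wedge x_g+x_g\wedge x_s
=(x_f+x_g)\wedge(x_s-x_r)=\alpha\wedge\beta.\qedhere
\]
\end{proof}

\subsection{Loops}
A \emph{loop} $\gamma$ is an oriented simple closed polygon in $\NN$,
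which may run along or against the arrows. We identify it with the flow
equal to $1$ on the edges it follows forward, $-1$ on those it follows
backward, and $0$ elsewhere. Put $\rho(\gamma)=1$ if $\gamma$ is
counterclockwise and $\rho(\gamma)=-1$ otherwise.

A loop changes between forward and backward exactly at the forks $p$
where it uses both branches. We say that it \emph{reverses} there. It
then turns left if $\gamma(p^+)=1$ and right if $\gamma(p^+)=-1$. Let
$c(\gamma)$ be the sum of $\gamma(p^+)$ over all its reversals.

\begin{lem}\label{le:turn}
Every loop satisfies $c(\gamma)=2\rho(\gamma)+2\|\gamma\|$. Moreover,
$\|\gamma\|$ is either $0$ or $-\rho(\gamma)$.
\end{lem}

\begin{proof}
For an edge $e$ in the box, let $\theta(e)$ be the argument of its
direction. We take it in $(-\pi,\pi)$ if type B is absent, and in
$(0,2\pi)$ otherwise. By $(*)$, edges with a common node satisfy
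$|\theta(e')-\theta(e)|<\pi$. So when $\gamma$ passes from $e$ to $e'$,
its exterior angle is $\theta(e')-\theta(e)$ if it does not reverse, and
$\theta(e')-\theta(e)+\pi\gamma(p^+)$ if it reverses at $p$.

A closing arc joins two edges with the same $\theta$, and it turns
through $-2\pi$ when followed from the north end to the south end. The
net number of such passages of $\gamma$ is $\|\gamma\|$. Now add all
exterior angles. The differences of $\theta$ telescope, leaving
\[
2\pi\rho(\gamma)=\pi c(\gamma)-2\pi\|\gamma\|.
\]

For the second claim, take a point just to the right of the box. The
horizontal ray going right from it crosses each closing arc once, so
$\gamma$ has winding number $-\|\gamma\|$ around it. For a simple closed
polygon, this number is $0$ or $\rho(\gamma)$.
\end{proof}

\subsection{The switching rule}
Let $\sigma,\tau$ be states. The flow $\sigma-\tau$ has values in
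$\{0,\pm1\}$ and vanishes at the west and east ends. It is nonzero on an
even number of edges at each node, hence on none or two. It is therefore
a sum of disjoint loops, which we call the \emph{loops of
$(\sigma,\tau)$}.

\emph{Switching} one of these loops $\gamma$ means exchanging the values
of $\sigma$ and $\tau$ along it. This gives the pair of states
$(\sigma-\gamma,\tau+\gamma)$. The new pair has the same sum and the same
loops, except that $\gamma$ becomes $-\gamma$. Switching $-\gamma$
restores the original pair.

\begin{prop}[Switching rule]\label{pr:sw}
If $\gamma$ is a loop of $(\sigma,\tau)$, then
\begin{equation}\label{sw}
\wt(\sigma-\gamma)\wt(\tau+\gamma)
=\omega^{-\rho(\gamma)-\|\gamma\|}\,\wt(\sigma)\wt(\tau).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{bch} and Lemma~\ref{le:br},
\[
\wt(\sigma)\wt(\tau)=q^{\langle\sigma,\tau\rangle/2}\,
\Gamma(\sigma)\Gamma(\tau)\,e^{\vv(\sigma+\tau)}.
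\]
The product $\Gamma(\sigma)\Gamma(\tau)$ depends only on $\sigma+\tau$.
So switching affects only the power of $q$, through
\[
\langle\sigma-\gamma,\tau+\gamma\rangle-\langle\sigma,\tau\rangle
=\langle\sigma+\tau,\gamma\rangle .
\]
Only forks on $\gamma$ contribute to the last expression, and
$\sigma+\tau=1$ on every edge of $\gamma$. If $\gamma$ uses the stem and
one branch of $p$, conservation forces $\sigma+\tau=0$ on the other
branch. As $\gamma$ also vanishes there, $p$ contributes $0$. If $\gamma$
reverses at $p$, the contribution is
$\gamma(p^-)-\gamma(p^+)=-2\gamma(p^+)$. Thus switching multiplies the
product by $q^{-c(\gamma)}$, and Lemma~\ref{le:turn} gives \eqref{sw}.
\end{proof}

\begin{example}
Suppose that $\sigma$ and $\tau$ differ only in one ladder, where they
are $0111$ and $1000$. Then $\sigma-\tau$ is the counterclockwise loop
around that ladder, and \eqref{sw} reduces to
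$e^{\ww}e^{2\uu+\ww}=q^{-2}e^{2\uu+\ww}e^{\ww}$.
\end{example}

\begin{cor}\label{co:com}
$T(y)T(z)=T(z)T(y)$.
\end{cor}

\begin{proof}
In each pair $(\sigma,\tau)$, switch all loops with $\|\gamma\|\ne0$.
This is an involution on pairs. It preserves $\wt(\sigma)\wt(\tau)$,
because these loops have $\rho(\gamma)+\|\gamma\|=0$ by
Lemma~\ref{le:turn}. It exchanges $\|\sigma\|$ and $\|\tau\|$, because
the numbers $\|\gamma\|$ add up to $\|\sigma\|-\|\tau\|$. By \eqref{sum},
$T(y)T(z)$ is symmetric in $y$ and $z$.
\end{proof}

\section{Quantized six-vertex model at roots of unity}\label{s:rt}

We first state the theorem. Its proof consists of a cancellation in
$\mathcal W_K(q)$, followed by the identification of the surviving terms.

\subsection{Main result}
Let $\ve$ be a primitive $N$th root of unity with $N$ odd. At $q=\ve$,
the algebra $\mathcal W_K(q)$ acts on the space with basis
$|\mathbf m\rangle$, $\mathbf m\in(\Z/N\Z)^K$, by
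\begin{equation}\label{rep}
e^{\uu_v}|\mathbf m\rangle=\ve^{m_v}|\mathbf m\rangle,\qquad
e^{\ww_v}|\mathbf m\rangle=|\mathbf m+\mathbf e_v\rangle .
\end{equation}
Let $\mathbb T(y)$ be the image of $T(y)$ and $\mathbb I$ the identity.
Collect like terms in each coefficient of \eqref{T}, writing
\begin{equation}\label{mon}
T^{\mathbf a,\mathbf b}_{\mathbf i,\mathbf b}
=\sum_\mu\Gamma_\mu(\mathbf b)\,e^{\vv_\mu}
\quad(\vv_\mu\text{ distinct}),
\qquad
\mathscr P_N(y)=\sum_{\mathbf b,\mu}\Gamma_\mu(\mathbf b)^N
y^{\|\mathbf b\|}.
\end{equation}

\begin{thm}[Quantum Frobenius property {\cite[Thm.~3.1]{IKTY26}}]
\label{th:main}
For every admissible diagram, all boundary values $\mathbf i,\mathbf a$
and all parameters $r_v,s_v,f_v,g_v$,
\[
\mathbb T(y)\mathbb T(\ve y)\cdots\mathbb T(\ve^{N-1}y)
=\mathscr P_N(y^N)\mathbb I.
\]
\end{thm}

\subsection{Cancellation of the mixed terms}
This step needs neither a representation nor a parity assumption.

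\begin{prop}\label{pr:can}
If $\omega=q^2$ is a primitive $N$th root of unity, $N\ge1$, then
\begin{equation}\label{can}
T(y)T(\omega y)\cdots T(\omega^{N-1}y)
=\sum_\sigma\wt(\sigma)^N\bigl((-1)^{N-1}y^N\bigr)^{\|\sigma\|}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{sum}, the left side is the sum over all $N$-tuples of states of
the terms
\begin{equation}\label{term}
\wt(\sigma_0)\cdots\wt(\sigma_{N-1})
\prod_{t=0}^{N-1}(\omega^ty)^{\|\sigma_t\|}.
\end{equation}
Group the tuples according to the flow $x=\sigma_0+\cdots+\sigma_{N-1}$,
and let $H$ be the set of edges on which $0<x<N$. This set is empty
exactly when all the $\sigma_t$ are equal. Those tuples give the right
side of \eqref{can}, since $\prod_t\omega^t=(-1)^{N-1}$. We fix $x$ with
$H\ne\emptyset$ and show that its terms sum to zero.

Take a ray coming from infinity that meets $H$ and avoids the nodes. Let
$e$ be the first edge of $H$ that it meets, and put $k=x(e)$. The side of
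$e$ from which the ray arrives is outside every loop contained in $H$.
Hence all such loops with $\gamma(e)=1$ have the same orientation
$\rho(\gamma)=\delta\in\{\pm1\}$.

For a $k$-element set $S\subset\{0,\dots,N-1\}$, let $Z_S$ be the sum of
\eqref{term} over the tuples with total $x$ and
$\{t:\sigma_t(e)=1\}=S$. Suppose that $t\in S$ and $t+1\notin S$, where
$t\le N-2$, and let $S'$ be obtained from $S$ by replacing $t$ with
$t+1$. In each tuple contributing to $Z_S$, switch the loop $\gamma$ of
$(\sigma_t,\sigma_{t+1})$ that passes through $e$. This is a bijection
onto the tuples contributing to $Z_{S'}$.

On each edge of $\gamma$, one of $\sigma_t,\sigma_{t+1}$ is $0$ and the
other is $1$. So $\gamma$ lies in $H$, and $\rho(\gamma)=\delta$. By
\eqref{sw}, the product of weights in \eqref{term} is multiplied by
$\omega^{-\delta-\|\gamma\|}$. The spectral factors are multiplied by
$(\omega^{t+1}y/\omega^ty)^{\|\gamma\|}=\omega^{\|\gamma\|}$. Therefore
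\[
Z_{S'}=\omega^{-\delta}Z_S .
\]
Every $S$ is reached from $\{0,\dots,k-1\}$ by such steps. It follows
that $Z_S=Z\prod_{t\in S}\omega^{-\delta t}$ with $Z$ independent of $S$.
Thus $\sum_SZ_S$ is $Z$ times the coefficient of $\chi^k$ in
\[
\prod_{t=0}^{N-1}(1+\omega^{-\delta t}\chi)=1-(-\chi)^N .
\]
This coefficient is zero, because $0<k<N$.
\end{proof}

\subsection{The surviving terms}
It remains to check that no two states are merged in \eqref{mon}.

\begin{lem}\label{le:mon}
If two states agree on the closing arcs and $\vv(\sigma)=\vv(\tau)$, then
$\sigma=\tau$.
\end{lem}

\begin{proof}
Put $x=\sigma-\tau$. By \eqref{v}, every ladder has $x_g=-x_f$ and
$x_s=x_r$. Then \eqref{cons} gives $x_i=x_a=x_r+x_f$ and
$x_j=x_b=x_r-x_f$, so $x$ is constant along the wires. A wire that closed
up inside the box would give a directed cycle in $\NN$, and hence a loop
with $c(\gamma)=\|\gamma\|=0$. This contradicts Lemma~\ref{le:turn}. So
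every wire reaches the boundary of the box, where $x$ vanishes. Hence
$x=0$ on the wires, and by the formulas above also inside the ladders.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $N$ is odd, $\omega=\ve^2$ is a primitive $N$th root of unity, and
its powers are those of $\ve$ in another order. By
Corollary~\ref{co:com} and Proposition~\ref{pr:can},
\begin{equation}\label{alg}
T(y)T(\ve y)\cdots T(\ve^{N-1}y)
=\sum_\sigma\Gamma(\sigma)^Ne^{N\vv(\sigma)}y^{N\|\sigma\|}.
\end{equation}
Each $e^{N\vv(\sigma)}$ is a product of factors $e^{N\uu_v}$,
$e^{\pm N\ww_v}$ and
$e^{2N\uu_v+N\ww_v}=q^{-N^2}e^{2N\uu_v}e^{N\ww_v}$. All of them act as
$\mathbb I$ in \eqref{rep}. By Lemma~\ref{le:mon}, the monomials in
\eqref{mon} are the weights of the individual states, so
$\mathscr P_N(y)=\sum_\sigma\Gamma(\sigma)^Ny^{\|\sigma\|}$. The right
side of \eqref{alg} therefore acts as $\mathscr P_N(y^N)\mathbb I$.
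\end{proof}

\begin{remark}\label{re:even}
The identity \eqref{alg} holds in the algebra itself, so it also covers
the more general representations of \cite[Rem.~3.2]{IKTY26}.
Proposition~\ref{pr:can} applies to every root of unity $q$, with $N$ the
order of $q^2$. When $q$ has even order, $\wt(\sigma)^N$ need not be
central in $\mathcal W_K(q)$. However, switching all loops of
$(\sigma,\tau)$ shows that $\wt(\sigma)$ and $\wt(\tau)$ commute up to a
power of $\omega$. The right side of \eqref{can} is thus central in the
subalgebra generated by the weights of the states.
\end{remark}

\section{Local gauge freedom}\label{s:gauge}

In \cite[Sec.~4]{IKTY26}, any set of vertices may carry the weights
$\bar\LL$ of a second gauge. They differ from \eqref{L} only in
\[
\bar\LL^{10}_{01}=rs\,e^{-\ww}+fg\,e^{2\uu-\ww},\qquad
\bar\LL^{01}_{10}=e^{\ww}.
\]
Equivalently, $\bar\LL^{ab}_{ij}$ is $\LL^{ba}_{ji}$ with $f$ and $g$
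interchanged and $\ww$ replaced by $-\ww$.

At such a vertex we use the mirror image of the ladder and make the same
substitutions in its weights. Then \eqref{sum} still holds. The
reflection exchanges $p^-$ and $p^+$, while $\ww\mapsto-\ww$ changes the
sign of $\alpha\wedge\beta$, so Lemma~\ref{le:br} still holds too. The
remaining arguments apply as before. This proves Theorem~\ref{th:main}
for gauges chosen independently at each vertex, which is
\cite[Thm.~4.1]{IKTY26}.

\section{Summary and outlook}\label{s:ol}

Commutativity and the Frobenius property both follow from the switching
rule \eqref{sw}. Admissibility enters only through the angle count in
Lemma~\ref{le:turn}. The fixed west and east boundaries make the network
planar, which provides the outermost edge.

The model at even roots of unity is one of the problems listed in
\cite[Sec.~7]{IKTY26}, and Proposition~\ref{pr:can} supplies the product
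formula in that case. We have not addressed the multiplicities of the
eigenvalues or the construction of shift operators, which are also raised
there.

\end{document}
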